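# The fractional porous medium equation on conical manifolds: optimal well-posedness for signed measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roidos and Shao proved that $\partial_tu+(-\Delta)^\sigma(|u|^{m-1}u)=0$ has a unique strong solution on a compact conical manifold when the initial datum is bounded. For every $m>0$ and $0<\sigma\le1$, we determine exactly which finite signed measures are initial data of strong solutions, and we prove uniqueness. The proofs also apply on $\mathbb R^N$. There they give uniqueness for the classical porous medium equation with a finite signed measure as datum.

## 1. Introduction

Let $M$ be a connected compact conical manifold of dimension $N\ge2$, as in [RS]. Outside a compact set it consists of finitely many ends $(0,1)\times B_i$ with metric $d\varrho^2+\varrho^2h$, where each $B_i$ is closed and connected. (A disconnected $M$ is treated componentwise.) Let $X$ be the compact space obtained by adding one tip to each end, and let $\Delta$ be the Friedrichs Laplacian. We study

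$$\partial_tu+A\Phi(u)=0,\qquad A=(-\Delta)^\sigma,\quad \Phi(u)=|u|^{m-1}u. \tag{1}$$

Throughout, $m_c=(N-2\sigma)^+/N$ and $q=\max\{1,1/m\}$.

### Previous results

**Function data.** Roidos and Shao [RS] proved existence and uniqueness of strong solutions on $M$ for data in $L^\infty$. They also proved comparison, continuous dependence, monotonicity of $L^p$ norms and conservation of mass. Chang [Ch] constructs unique weak solutions for data in $L^{m+1}$ and any Dirichlet form. Mild solutions exist for all $L^1$ data [CP].

On $\mathbb R^N$, de Pablo, Quirós, Rodríguez and Vázquez [PQRV] proved that mild solutions are strong if $m>m_c$. For $m\le m_c$ they need data in $L^1\cap L^p$ with $p>(1-m)N/(2\sigma)$. Further results on fractional fast diffusion are in [BII, BPQ]. Nonnegative data in weighted $L^1$ spaces on complete manifolds are treated in [BBGM, CGM].

**Measure data.** Pierre [P1] proved uniqueness of nonnegative solutions of the porous medium equation on $\mathbb R^N$. Fractional versions are in [V, GMP1]. The papers [GMP2, GMPS] prove existence for signed measures, but uniqueness only for nonnegative ones. Uniqueness for signed measures is recorded as an open problem in [KM], with reference to [DK].

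For $\sigma=1$ and $m\le m_c$, a Dirac mass on $\mathbb R^N$ is not an initial datum [BF]. The capacity condition for nonnegative measures in that case is due to Pierre [P2].

### Definitions

Let $\mathcal M=C_0(X)^*$ be the space of finite signed Radon measures, with total variation norm $\|\mu\|$. Put $P_t=e^{-tA}$ and $R_\tau=\int_0^\tau P_t\,dt$. Let $Y$ be the linear span of the spaces $L^p$, $1\le p<\infty$. For $\phi\in Y$ and $\nu\in\mathcal M$, we write $A\phi=\nu$ if

$$\phi-P_\tau\phi=R_\tau\nu\quad\text{for all }\tau>0. \tag{2}$$

If $\phi,\nu\in L^1$, this is the usual definition of $A$ as an operator in $L^1$.

A **strong solution** is a function $u\in W^{1,1}_{\rm loc}((0,\infty);L^1)$ with $\sup_t\|u(t)\|_1<\infty$ and $A\Phi(u(t))=-u'(t)$ for a.e. $t$. Thus both terms of (1) are integrable functions. No energy condition is imposed. The solution has **initial datum** $\mu$ if $u(t)\to\mu$ weak* as $t\downarrow0$.

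For $m\le m_c$, call $\mu$ **diffuse** if $|\mu|$ vanishes on the tips and on every compact subset of a chart of $M$ whose Bessel capacity $C_{2\sigma,1/(1-m)}$ is zero.

### New results

**Theorem 1.** Let $X$ be as above, $m>0$ and $0<\sigma\le1$.

(a) Every strong solution has an initial datum $\mu\in\mathcal M$ and is uniquely determined by it.

(b) If $m>m_c$, every $\mu\in\mathcal M$ is the initial datum of a strong solution. If $m\le m_c$, this holds if and only if $\mu$ is diffuse.

(c) If $u,\hat u$ have data $\mu,\hat\mu$, then
$$\|(u(t)-\hat u(t))^+\|_1\le\|(\mu-\hat\mu)^+\|.$$
Each norm $\|u(t)\|_p\in[0,\infty]$, $1\le p\le\infty$, is nonincreasing, and $u(t)^\pm\to\mu^\pm$ weak* as $t\downarrow0$. If $\mu\in L^1$, then $u\in C([0,\infty);L^1)$. If $m\ne1$, then $\|u'(t)\|_1\le2\|\mu\|/(|m-1|t)$ for a.e. $t$.

(d) $\int u(t)=\mu(X)$ for all $t>0$.

(e) If $m>m_c$ and $\mu_n\to\mu$ weak*, the corresponding solutions satisfy $u_n(t)\to u(t)$ in $L^1$ for every $t>0$.

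In particular, every $L^1$ datum has a strong solution for every $m>0$. For bounded data this solution is, by uniqueness, the one of [RS]. By (a) and (b), the class of data cannot be enlarged.

We deduce Theorem 1 from a general result. Let $X$ be a locally compact separable metric space with a Radon measure of full support. Let $P_t=e^{-tA}$ be a strongly continuous symmetric sub-Markovian semigroup on $L^2$ such that:

- **(H1)** $P_t$ is a strongly continuous semigroup on $C_0(X)$.
- **(H2)** $\|P_t\|_{L^1\to L^\infty}\le C_0(1+t^{-d/2})$ for some $d>0$.
- **(H3)** $P_11_E>0$ a.e. whenever $0<|E|<\infty$.

**Theorem 2.** Assume (H1)–(H3) and $m\ne1$. Then (a) and (c) of Theorem 1 hold. If $m>1$, every $\mu\in\mathcal M$ is an initial datum. If $m<1$, then $\mu$ is an initial datum if and only if

$$|\mu|=f+A\psi\quad\text{for some }f\in L^1,\ \psi\in L^{1/m}. \tag{3}$$

**Corollary 3.** Consider (1) on $\mathbb R^N$, with $N\ge1$ and $0<\sigma\le1$. Let $\mu$ be a finite signed measure.

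(i) If $m>1$, there is exactly one distributional solution $u\in L^\infty(0,\infty;L^1)$ that is bounded on $(\tau,\infty)\times\mathbb R^N$ for every $\tau>0$ and satisfies $\operatorname{ess\,lim}_{t\downarrow0}u(t)=\mu$ in $\mathcal D'$.

(ii) If $m<1$, there is at most one strong solution with datum $\mu$. It exists if and only if $m>m_c$ or $|\mu|$ vanishes on compact sets of zero $C_{2\sigma,1/(1-m)}$-capacity.

To my knowledge, three points are new even on $\mathbb R^N$:

- uniqueness for signed measures, including the case $\sigma=1$;
- the capacity criterion for $\sigma<1$;
- strong solvability for all signed $L^1$ data when $m\le m_c$.

Part (i) answers the question recorded in [KM] for finite measures. Measures of infinite mass are not treated here.

Sections 2–5 prove Theorem 2, under its hypotheses. Section 6 deduces the other two results.

## 2. Linear facts

Put $D=L^1\cap L^\infty$. By (H1), $P_t$ acts on $\mathcal M$ by duality, and $P_t\mu\to\mu$ weak* as $t\downarrow0$. By (H2), $P_t\mu\in D$. Hence $R_\tau\mu\in L^1$ and $\|R_\tau\mu\|_1\le\tau\|\mu\|$.

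Since $R_\tau\nu/\tau\to\nu$ weak*, (2) determines $\nu$. The semigroup law gives
$$AR_\tau\nu=\nu-P_\tau\nu,\qquad AP_\tau\phi=P_\tau A\phi.$$

**(C) Closedness.** *If $\phi_n\to\phi$ in some $L^p$, $p<\infty$, and $A\phi_n$ is bounded in $\mathcal M$, then $A\phi$ exists and $A\phi_n\to A\phi$ weak\*.*

Indeed, testing (2) against $C_c(X)$ shows that every weak* cluster point of $A\phi_n$ satisfies (2) for $\phi$.

**(K) Kato's inequality.** *If $\phi\in Y$, $A\phi\in L^1$ and $c\ge0$, then $\int_{\{\phi>c\}}A\phi\ge0$.*

For $c>0$, put $g=(\phi-c)^+\in L^1$. Then $P_\tau\phi\le c+P_\tau g$, so
$$\int_{\{\phi>c\}}R_\tau A\phi=\int_{\{\phi>c\}}(\phi-P_\tau\phi)\ge\int g-\int P_\tau g\ge0.$$
Divide by $\tau$ and let $\tau\downarrow0$. The case $c=0$ follows by dominated convergence.

For $m<1$ and $a\ne b$ we also use the elementary inequalities

$$m(|a|+|b|)^{m-1}\le\frac{\Phi(a)-\Phi(b)}{a-b}\le2(|a|+|b|)^{m-1}. \tag{4}$$

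They show that $\Phi:L^1\to L^q$ is uniformly continuous. For $m>1$ the same holds on $L^\infty$-bounded sets.

## 3. The semigroup in $L^1$

The construction is classical (compare [CP]). We include it because we need the equation in the sense of (2).

**Lemma 4.** For $f\in D$ and $h>0$ there is a unique $u=J_hf\in D$ with $u+hA\Phi(u)=f$. Moreover $\|J_hf\|_p\le\|f\|_p$ for $1\le p\le\infty$, and $\|(J_hf-J_hg)^+\|_1\le\|(f-g)^+\|_1$.

*Proof.* The last inequality and uniqueness follow from (K), applied to $\Phi(J_hf)-\Phi(J_hg)$.

For $\varepsilon>0$, the Brezis–Strauss theorem [BS, Theorem 1 and Proposition 4] gives $u_\varepsilon$ such that $z_\varepsilon=\Phi(u_\varepsilon)\in L^1$ and
$$u_\varepsilon+h(\varepsilon+A)z_\varepsilon=f,\qquad\|u_\varepsilon\|_p\le\|f\|_p.$$
By (K), $h\varepsilon\|z_\varepsilon\|_1\le\|f\|_1$. Splitting $X$ at the level $|z_{\varepsilon'}|=\delta$ gives
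$$\varepsilon\int|z_\varepsilon z_{\varepsilon'}|\le\delta\|f\|_1/h+\varepsilon\delta^{-1/m}\|f\|_\infty^{2m}\|f\|_1.$$
Since $A\ge0$ in $L^2$, it follows that
$$\int(u_\varepsilon-u_{\varepsilon'})(z_\varepsilon-z_{\varepsilon'})\le h(\varepsilon+\varepsilon')\int|z_\varepsilon z_{\varepsilon'}|\to0\qquad(\varepsilon,\varepsilon'\to0).$$
So $u_\varepsilon$ converges in measure to some $u\in D$. By the uniform bounds, $u_\varepsilon\to u$ and $z_\varepsilon\to\Phi(u)$ in $L^{q+1}$. Now pass to the limit in (2). ∎

As $h\downarrow0$, (C) gives $J_hf\to f$ weak*. The norm bounds upgrade this to convergence in $L^2$, and then in $L^1$. So the closure of $A\Phi$, taken from $\{u\in D:A\Phi(u)\in D\}$, is densely defined and m-accretive in $L^1$.

The Crandall–Liggett theorem [CL] gives a strongly continuous semigroup $S_t$ on $L^1$. For $f\in D$ we have $J_h^{\lceil t/h\rceil}f\to S_tf$, locally uniformly in $t$. From the resolvents, $S_t$ inherits the properties

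$$\|(S_tf-S_tg)^+\|_1\le\|(f-g)^+\|_1,\qquad\|S_tf\|_p\le\|f\|_p,\qquad S_t(-f)=-S_tf, \tag{5}$$

$$S_t(\lambda f)=\lambda S_{\lambda^{m-1}t}f\qquad(\lambda>0). \tag{6}$$

As in Bénilan–Crandall [BC], these give $\|S_{\lambda^{m-1}t}f-S_tf\|_1\le2|1-\lambda^{-1}|\,\|f\|_1$. Hence

$$t\mapsto S_tf\ \text{ is Lipschitz on }[s,\infty)\text{ with constant }\frac{2\|f\|_1}{|m-1|s}. \tag{7}$$

For $f\ge0$ they also show that $t^{1/(m-1)}S_tf$ is nondecreasing if $m>1$ and nonincreasing if $m<1$.

Put $I_tf=\int_0^t\Phi(S_sf)\,ds$. Summing the discrete equations and using (C) gives, for $f\in D$,

$$S_tf+AI_tf=f. \tag{8}$$

For $m<1$ and $f\ge0$, integrating $(S_sf)^m\ge(s/t)^{m/(1-m)}(S_tf)^m$ over $0<s<t$ gives

$$(1-m)\,t\,(S_tf)^m\le I_tf. \tag{9}$$

The next proof adapts the method of Bonforte and Vázquez [BV].

**Lemma 5.** If $m>1$ and $\alpha=d/(2+d(m-1))$, then
$$\|S_tf\|_\infty\le C\big(\|f\|_1+t^{-\alpha}\|f\|_1^{2\alpha/d}\big).$$

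*Proof.* By (5) we may assume $0\le f\in D$. Let $u(t)=S_tf$ and $K=\|u(t)\|_\infty>0$. Time monotonicity gives
$$A\Big(\frac1h\int_t^{t+h}u^m\Big)=\frac{u(t)-u(t+h)}h\le\frac K{(m-1)t}.$$
Use (2) and (H2), and let $h\downarrow0$:
$$K^m\le C_0(1+\tau^{-d/2})K^{m-1}\|f\|_1+\frac{\tau K}{(m-1)t}.$$
The choice $\tau=(m-1)tK^{m-1}/2$ gives $K\le2C_0(1+\tau^{-d/2})\|f\|_1$, which implies the claim. ∎

Note that $\alpha(m-1)<1$. So for every $m\ne1$ and every $L$ there is a function $\gamma_L$, integrable near $0$, such that

$$\|\Phi(S_tf)\|_q\le\gamma_L(t)\quad\text{whenever }\|f\|_1\le L. \tag{10}$$

Consequently $I_t:L^1\to L^q$ is continuous, and (8) holds for all $f\in L^1$.

An **orbit** is a bounded map $u:(0,\infty)\to L^1$ with $u(t)=S_{t-s}u(s)$ for all $0<s<t$. By (10), $U(t)=\int_0^t\Phi(u)$ belongs to $L^q$ and tends to $0$ there as $t\downarrow0$. By (8), $A(U(t)-U(s))=u(s)-u(t)$. Letting $s\downarrow0$ and using (C), we see that every orbit has an initial datum $\mu$, and

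$$u(t)+AU(t)=\mu. \tag{11}$$

We need two comparison tools. The first is a form of Pierre's comparison of potentials [P1].

**Lemma 6.** Let $f,g\in L^1$, $\phi\in Y$ and $c\ge0$. If $A\phi=f-g$ and $\phi\le c$, then $\phi-I_tf+I_tg\le c$ for all $t>0$.

*Proof.* First let $f,g\in D$, and put $\phi_1=\phi-h\Phi(J_hf)+h\Phi(J_hg)$. Then $A\phi_1=J_hf-J_hg$, and this is strictly negative on $\{\phi_1>c\}$. By (K) that set is null. Iterate $n$ times with $h=t/n$ and let $n\to\infty$.

In general, apply this to $P_\varepsilon f,P_\varepsilon g,P_\varepsilon\phi$ and let $\varepsilon\downarrow0$. ∎

The second tool is Oleinik's classical test function argument.

**Lemma 7.** Let $u,v$ be measurable on $[0,T]\times X$, with $u(t),v(t)$ bounded in $D$. Suppose that $u(t)+A\int_0^t\Phi(u)=f$ and $v(t)+A\int_0^t\Phi(v)=g$ for all $t\in[0,T]$. Put $Z(t)=\int_0^t(\Phi(u)-\Phi(v))$. Then

$$\int_0^T\!\!\int(u-v)(\Phi(u)-\Phi(v))\le\langle f-g,Z(T)\rangle. \tag{12}$$

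This inequality also holds for $u=S_tf$ and $v=S_tg$ whenever $f,g\in L^1$ and $f-g\in D$.

*Proof.* Let $p=q+1$. For $\phi,\psi\in L^p$ with $A\phi,A\psi\in D$, (2) gives
$$\langle A\phi,\psi\rangle-\langle P_\tau A\phi,\psi\rangle=\langle A\phi,R_\tau A\psi\rangle.$$
The right side is a symmetric positive semidefinite form. Average over $0<\tau<\ell$ and let $\ell\to\infty$. The functions $R_\ell A\phi/\ell=(\phi-P_\ell\phi)/\ell$ are bounded in $L^{p'}$ and tend to $0$ in $L^p$, so they tend to $0$ weakly in $L^{p'}$. Hence $\langle A\phi,\psi\rangle$ is itself symmetric and positive semidefinite.

Now $Z$ is Lipschitz in $L^p$, and by (C) $AZ$ is weakly continuous in $L^{p'}$. The function $b(t)=\langle AZ(t),Z(t)\rangle\ge0$ satisfies
$$b(t)-b(s)=\langle AZ(t)+AZ(s),Z(t)-Z(s)\rangle.$$
So $b$ is Lipschitz, $b(0)=0$, and $b'=2\langle f-g-(u-v),\Phi(u)-\Phi(v)\rangle$ a.e. Integration gives (12).

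For the last assertion, approximate $f,g$ by elements of $D$ with the same difference, and use Fatou's lemma. ∎

## 4. Orbits are strong solutions

Since $L^1$ lacks the Radon–Nikodym property, (7) does not imply differentiability. For small $m$ there is also no $L^1$–$L^\infty$ smoothing to exploit. Instead we differentiate the flow in a dense set of directions and then use scaling. The following lemma supplies the directions.

**Lemma 8.** Let $1<p<\infty$, $Z\in L^p$, $AZ\in L^1$ and $0<|E|<\infty$. Then
$$\int|Z|\,P_11_E\le\|AZ\|_1+\int_E|Z|.$$

*Proof.* Put $\rho_0=P_11_E$ and $\rho_{n+1}=P_1(1_{X\setminus E}\,\rho_n)$. Induction on the partial sums gives $\sum_n\rho_n\le1$. Thus $\rho_n\to0$ a.e. Since the sequence is bounded in $D$, it tends to $0$ weakly in $L^{p'}$.

By (2), $|Z|\le1_{X\setminus E}P_1|Z|+g$, where $g=|R_1AZ|+1_E|Z|$. Therefore
$$\langle\rho_n,|Z|\rangle\le\langle\rho_{n+1},|Z|\rangle+\langle\rho_n,g\rangle.$$
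Summing over $n$ gives $\langle\rho_0,|Z|\rangle\le\|g\|_1$. ∎

We call a family *equi-integrable* if the integrals of its absolute values over sets of small measure are uniformly small.

**Proposition 9.** The strong solutions are exactly the orbits.

*Proof.* Let $u$ be an orbit. It suffices to show that $u$ is differentiable in $L^1$ for a.e. $t$. Then (7) gives $u\in W^{1,\infty}_{\rm loc}((0,\infty);L^1)$, and (11) with (C) gives the equation.

Fix $s>0$, and put $f=u(s)$ and $v(t)=S_tf=u(s+t)$. Then $v:[0,\infty)\to L^1$ is Lipschitz, with some constant $\Lambda$.

**Case $m>1$** (compare [BG, PQRV]). By Lemma 5, $v$ is bounded. Apply (12) to $v(\cdot+h)$ and $v$. The right side is at most $2\Lambda\|f\|_\infty^mh^2$. Since $\Phi$ is Lipschitz on the range of $v$, we get $\Phi(v)\in H^1(0,T;L^2)$ for every $T$.

So for a suitable representative and a.e. $x$, the function $\Phi(v(\cdot,x))$ is absolutely continuous. Hence $v(\cdot,x)$ is continuous and maps null sets to null sets. Monotone convergence along dyadic partitions gives
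$$\int_X\operatorname{Var}_{[0,T]}v(\cdot,x)\,dx\le\Lambda T.$$
By the Banach–Zarecki theorem, $v(\cdot,x)$ is absolutely continuous for a.e. $x$. Thus $v\in W^{1,1}(0,T;L^1)$.

**Case $m<1$.** We show that $v\in W^{1,1}_{\rm loc}((0,T);L^1)$ for some $T=T(s)>0$. We may assume $f\ne0$.

*Step 1: a set on which $v$ stays away from zero.* Let $\omega=\sup_{t\in[0,T]\cap\mathbb Q}|v(t)-f|$. Bounding a maximum over finitely many times by the sum of the increments gives $\|\omega\|_1\le\Lambda T$. Choose $\delta>0$, and then $T>0$, so small that
$$E=\{|f|>2\delta,\ \omega\le\delta\}$$
has positive measure. This measure is finite, and $|v(t)|\ge\delta$ a.e. on $E$ for $0\le t\le T$. Put $Q=(0,T)\times X$.

*Step 2: good directions.* Let $|k|\le nP_11_E$ for some $n$. Such functions $k$ belong to $D$, and by (H3) they are dense in $L^1$. For $0<h\le1$ put
$$v_h(t)=S_t(f+hk),\qquad w_h=\frac{v_h-v}h,\qquad Z_h=\frac{I_T(f+hk)-I_Tf}h.$$
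By (5), $\|w_h(t)\|_1\le\|k\|_1$. By (8), $\|AZ_h\|_1\le2\|k\|_1$. By (4), $\int_E|Z_h|\le2\delta^{m-1}T\|k\|_1$.

Lemma 8 therefore bounds $\langle k,Z_h\rangle$ independently of $h$. By (12) and (4),
$$\iint_Qw_h^2\,(|v|+|v_h|)^{m-1}\le C_k.$$
For measurable $F\subset Q$, the Cauchy–Schwarz and Hölder inequalities give
$$\iint_F|w_h|\le C_k^{1/2}\Big(\iint_F(|v|+|v_h|)^{1-m}\Big)^{1/2}\le C_k'\,|F|^{m/2}.$$

*Step 3: the scaling direction.* Put $y_h(t)=\big(S_t((1+h)f)-S_tf\big)/h$. By (5),
$$\|y_h-w_h\|_{L^1(Q)}\le T\|f-k\|_1.$$
Since $k$ can be taken arbitrarily close to $f$, the family $(y_h)$ is equi-integrable. It is also bounded in $L^1(Q)$. By the Dunford–Pettis theorem, along some sequence $h\to0$ it converges to some $y\in L^1(Q)$, weakly in $L^1((0,T)\times K)$ for every compact $K$.

On the other hand, (6) gives $y_h\to v+(m-1)t\,\partial_tv$ in the sense of $L^1$-valued distributions in $t$. Hence
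$$\partial_tv=\frac{y-v}{(m-1)t}\in L^1_{\rm loc}((0,T);L^1).$$

So $u$ is differentiable a.e. on each interval $(s,s+T(s))$. The points covered by none of these intervals are left endpoints of pairwise disjoint intervals, so there are only countably many. Thus $u$ is differentiable a.e.

**Converse.** For two strong solutions $u,\hat u$, (K) gives
$$\frac d{dt}\int(u-\hat u)^+=-\int_{\{u>\hat u\}}A(\Phi(u)-\Phi(\hat u))\le0.$$
Apply this on $(s,\infty)$, in both orders, to $u$ and $S_{t-s}u(s)$. It shows that $u$ is an orbit. ∎

## 5. Measure data

### Nonnegative solutions

**Proposition 10.** Two nonnegative orbits with the same initial datum coincide.

*Proof.* Let $u,v$ be such orbits, with $U=\int_0^t\Phi(u)$ and $V=\int_0^t\Phi(v)$. For $s,h,\tau>0$, (11) gives $A(V(s)-U(h))=u(h)-v(s)$. Put
$$\phi=V(s)-U(h)-R_\tau u(h).$$
Then $A\phi=P_\tau u(h)-v(s)$. By (2) and nonnegativity,
$$\phi=P_\tau(V(s)-U(h))-R_\tau v(s)\le\|P_\tau V(s)\|_\infty.$$
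Lemma 6 now yields
$$V(s+t)\le U(h)+R_\tau u(h)+I_tP_\tau u(h)+\|P_\tau V(s)\|_\infty.$$
As $s\downarrow0$ the last term tends to $0$, by (H2). Letting next $\tau\downarrow0$ gives $V(t)\le U(h+t)$. Hence $V\le U$. By symmetry $U=V$, and so $u=v$. ∎

Call $\mu\in\mathcal M$ **good** if $S_t\mu:=\lim_{\varepsilon\downarrow0}S_tP_\varepsilon\mu$ exists in $L^1$ for every $t>0$. This agrees with the earlier notation when $\mu\in L^1$. For any $\mu\in\mathcal M$, (8), (10) and (C) give

$$S_sP_\varepsilon\mu\to\mu\quad\text{weak* as }(s,\varepsilon)\to(0,0). \tag{13}$$

So if $\mu$ is good, then $S_t\mu$ is an orbit with initial datum $\mu$. By (5), the good measures form a norm-closed set, on which

$$\|(S_t\mu-S_t\nu)^+\|_1\le\|(\mu-\nu)^+\|. \tag{14}$$

**Proposition 11.** Let $\mu\ge0$. If $m<1$, assume that $\mu\le\bar\mu$ for some measure $\bar\mu=f+A\psi$ with $f\in L^1$ and $\psi\in L^q$. Then $\mu$ is good.

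*Proof.* For $0<\varepsilon\le1$ put
$$u_\varepsilon(t)=S_tP_\varepsilon\mu,\qquad U_\varepsilon(t)=I_tP_\varepsilon\mu,\qquad W_\varepsilon(t)=R_\varepsilon\mu+U_\varepsilon(t).$$

*Step 1: convergence in measure.* For $\varepsilon'<\varepsilon$, apply Lemma 6 to $\phi=R_{\varepsilon'}\mu-R_\varepsilon\mu\le0$. It gives

$$0\le W_{\varepsilon'}(t)\le W_\varepsilon(t)\le W_1(t). \tag{15}$$

By dominated convergence, $U_\varepsilon(t)$ converges in $L^1+L^q$ for every $t$.

By (7), together with Lemma 5 if $m>1$, the maps $t\mapsto\Phi(u_\varepsilon(t))\in L^q$ are equicontinuous at each $t>0$. So $(U_\varepsilon(t+h)-U_\varepsilon(t))/h\to\Phi(u_\varepsilon(t))$ as $h\downarrow0$, uniformly in $\varepsilon$. It follows that $\Phi(u_\varepsilon(t))$ converges in $L^1+L^q$. Hence $u_\varepsilon(t)$ converges locally in measure to some $u(t)\in L^1$.

*Step 2: equi-integrability for fixed $t$.* For $m>1$ this follows from Lemma 5. For $m<1$ we may assume $\mu=\bar\mu$ in this step, by comparison.

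Put $\phi_\varepsilon=U_\varepsilon(t)-P_\varepsilon\psi$, so that $A\phi_\varepsilon=P_\varepsilon f-u_\varepsilon(t)$. For $c>0$ let $F=\{\phi_\varepsilon>c\}$. By (K) and (9),
$$\int_Fu_\varepsilon(t)\le\int_FP_\varepsilon|f|,\qquad u_\varepsilon(t)\le\Big(\frac{c+P_\varepsilon|\psi|}{(1-m)t}\Big)^q\ \text{ on }X\setminus F.$$
Since $\phi_\varepsilon\le W_1(t)+P_\varepsilon|\psi|$, we have $|F|\to0$ as $c\to\infty$, uniformly in $\varepsilon$. The families $P_\varepsilon|f|$ and $(P_\varepsilon|\psi|)^q$ are precompact in $L^1$. Equi-integrability of $u_\varepsilon(t)$ follows.

*Step 3: convergence in $L^1$.* By Vitali's theorem, $u_\varepsilon(s)\to u(s)$ in $L^1_{\rm loc}$. Since $\|u_\varepsilon(s)\|_1\le\|\mu\|$, this gives
$$\limsup_{\varepsilon\to0}\|u_\varepsilon(s)-u(s)\|_1\le\|\mu\|-\|u(s)\|_1.$$
So for $s<t$, by contraction,
$$\limsup_{\varepsilon,\varepsilon'\to0}\|u_\varepsilon(t)-u_{\varepsilon'}(t)\|_1\le2\big(\|\mu\|-\|u(s)\|_1\big).$$
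By (13), $u(s)\to\mu$ weak* as $s\downarrow0$. Lower semicontinuity of the norm shows that the right side tends to $0$. ∎

### Signed solutions

The key point is that no positive and negative mass can cancel at time zero.

**Proposition 12.** Let $u$ be an orbit with initial datum $\mu$. Then $\mu^\pm$ are good, (3) holds if $m<1$, and
$$\|u(t)^\pm-S_t\mu^\pm\|_1\to0\quad\text{as }t\downarrow0.$$

*Proof.* For $0<s<t$ put $v_s(t)=S_{t-s}(u(s)^+)$. By comparison, $S_\tau(f^+)\ge(S_\tau f)^+$ for all $f\in L^1$. Hence $v_s(t)\ge u(t)^+$, and $v_s(t)$ increases as $s\downarrow0$.

By (5), $\|u(s)^+\|_1$ increases to a finite limit $L$ as $s\downarrow0$, and $\|v_s(t)\|_1\le L$. By monotone convergence, $v_s(t)$ converges in $L^1$ to a nonnegative orbit $v\ge u^+$. Moreover
$$\|v(t)-u(t)^+\|_1\le L-\|u(t)^+\|_1\to0\qquad(t\downarrow0).$$
The same construction for $-u$ gives an orbit $\tilde v\ge u^-$ with $\|\tilde v(t)-u(t)^-\|_1\to0$.

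Let $\mu_1,\mu_2\ge0$ be the initial data of $v,\tilde v$. Then $\mu=\mu_1-\mu_2$. By (11), each $\mu_i$ has the form $f+A\psi$ with $f\in L^1$ and $\psi\in L^q$. By Proposition 11, the measures $\mu_1$, $\mu_2$ and $\nu=\mu_1\wedge\mu_2$ are good. By Proposition 10, $v(t)=S_t\mu_1$ and $\tilde v(t)=S_t\mu_2$.

Now (14) and $u^+\wedge u^-=0$ give
$$0\le S_t\nu\le v(t)\wedge\tilde v(t)\le\big(v(t)-u(t)^+\big)+\big(\tilde v(t)-u(t)^-\big).$$
As $t\downarrow0$ the right side tends to $0$ in $L^1$, while $S_t\nu\to\nu$ weak*. So $\nu=0$. This means $\mu_1=\mu^+$ and $\mu_2=\mu^-$, and all assertions follow. ∎

**Proof of Theorem 2.** By Proposition 9 we may work with orbits. Each has an initial datum, by (11), and (3) is necessary for $m<1$ by Proposition 12.

If two orbits $u,\hat u$ have the same datum, Proposition 12 gives $\|u(t)-\hat u(t)\|_1\to0$ as $t\downarrow0$. This quantity is nonincreasing in $t$, so $u=\hat u$.

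For existence, suppose $m>1$ or (3) holds. By Proposition 11, $\mu^\pm$ are good. Put $u_\varepsilon(s)=S_sP_\varepsilon\mu$. Comparison gives $u_\varepsilon(s)^\pm\le S_sP_\varepsilon\mu^\pm$, so
$$\|u_\varepsilon(s)-S_sP_\varepsilon\mu^++S_sP_\varepsilon\mu^-\|_1\le\|\mu\|-\|u_\varepsilon(s)\|_1.$$
Therefore, for $s<t$,
$$\limsup_{\varepsilon,\varepsilon'\to0}\|u_\varepsilon(t)-u_{\varepsilon'}(t)\|_1\le2\limsup_{\varepsilon\to0}\big(\|\mu\|-\|u_\varepsilon(s)\|_1\big).$$
By (13) and lower semicontinuity, the right side tends to $0$ as $s\downarrow0$. So $\mu$ is good.

Thus the initial data are exactly the good measures, and the solution is $S_t\mu$. Statement (c) follows from (5), (7), (14), Proposition 12 and the strong continuity of $S_t$ on $L^1$. ∎

## 6. Conical manifolds and Euclidean space

### The hypotheses on a conical manifold

Let $\mathcal C$ be the space of smooth functions on $M$ that are constant near each tip. It is dense in $C(X)$. Cutting off near the tips (logarithmically if $N=2$) shows that $\mathcal C$ lies in the form domain. Since $\Delta\mathcal C\subset C_c^\infty(M)$, it lies in the domain of $\Delta$ in every $L^p$, $p<\infty$. In particular $e^{t\Delta}1=1$.

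Cover $M$ by finitely many open sets that are bi-Lipschitz diffeomorphic to bounded convex domains. Near a tip, use truncated cones over small balls of $B_i$. Summing the Euclidean Nash inequalities gives
$$\|f\|_2^{2+4/N}\le C(\|\nabla f\|_2^2+\|f\|_2^2)\|f\|_1^{4/N}.$$
Hence the heat kernel satisfies $H_t\le C(1+t^{-N/2})$ [Da, §2.4]. On any manifold, such an on-diagonal bound implies the Gaussian bound [Gr]

$$H_t(x,y)\le Ct^{-N/2}e^{-\operatorname{dist}(x,y)^2/(Ct)},\qquad0<t\le1. \tag{16}$$

The kernel is positive because $M$ is connected. The spectrum is discrete and the eigenfunctions are bounded.

Each eigenfunction $\varphi$, with $-\Delta\varphi=\lambda\varphi$, extends continuously to the tips. Indeed, interior estimates on dyadic annuli show that the functions $\varphi(\varrho,\cdot)$, $\varrho<1/2$, are uniformly Lipschitz on $B_i$. A Fourier coefficient belonging to an eigenvalue $\kappa$ of $-\Delta_{B_i}$ is a bounded solution of
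$$a''+(N-1)\varrho^{-1}a'+(\lambda-\kappa\varrho^{-2})a=0.$$
So it has a limit at $0$, and this limit vanishes if $\kappa>0$. Thus $\varphi(\varrho,\cdot)$ converges uniformly to a constant.

Since $e^{t\Delta}:L^2\to L^\infty$ is bounded, it follows that $e^{t\Delta}L^2\subset C(X)$. Strong continuity on $C(X)$ follows from $\|e^{t\Delta}\zeta-\zeta\|_\infty\le t\|\Delta\zeta\|_\infty$ for $\zeta\in\mathcal C$.

Finally, subordination gives $P_t=\int_0^\infty e^{s\Delta}\,\pi_t(ds)$, where the probability measures $\pi_t$ satisfy
$$\int s^{-N/2}\,\pi_t(ds)=Ct^{-N/(2\sigma)},\qquad\int_0^\infty\pi_t(ds)\,dt=\frac{s^{\sigma-1}}{\Gamma(\sigma)}\,ds.$$
So (H1)–(H3) hold with $d=N/\sigma$. If $N>2\sigma$, (16) also bounds the kernel of $R_1$:

$$R_1(x,y)\le C\operatorname{dist}(x,y)^{2\sigma-N}. \tag{17}$$

### Proof of Theorem 1

Note that $P_t:\mathcal M\to L^1$ is compact, because it factors through a Hilbert–Schmidt operator on $L^2$.

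Suppose first that $m=1$. Then $P_t\mu$ is a strong solution, by analyticity in $L^2\subset L^1$. By (K), any strong solution satisfies $u(t)=P_{t-s}u(s)$. So it equals $P_t\mu$ for any weak* cluster point $\mu$ of $u(s)$ at $s=0$. We have $u(t)^\pm\le P_t\mu^\pm$ and $\|u(t)\|_1\to\|\mu\|$, which gives $u(t)^\pm\to\mu^\pm$. The other assertions are immediate.

Now let $m\ne1$. Theorem 2 gives (a) and (c). Part (d) follows from (11) by integrating (2), since $P_t1=1$.

**Proof of (b).** Only $m<1$ remains. If $\nu\ge0$ and $R_1\nu\in L^q$, then $\nu=P_1\nu+AR_1\nu$ satisfies (3). By (H2) and interpolation,

$$R_1:\mathcal M\to L^p\ \text{ is bounded if }\ \frac N{2\sigma}\Big(1-\frac1p\Big)<1. \tag{18}$$

For $p=q$ this condition is $m>m_c$, which settles that range.

Let $m\le m_c$ and $p=q'=1/(1-m)$, so that $2\sigma p\le N$. We use two standard facts about the capacity $C_{2\sigma,p}$ on $\mathbb R^N$.

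- **(P1)** A finite positive measure that vanishes on compact sets of zero capacity is an increasing limit of positive measures whose Bessel potentials of order $2\sigma$ lie in $L^{q}$ ([FP]; see also [BP]).
- **(P2)** If $K$ is compact and has zero capacity, there are $\eta_j\in C_c^\infty$ with $0\le\eta_j\le1$, $\eta_j=1$ on $K$, and $\eta_j\to0$ in $H^{2\sigma,p}$ [AH, §3.3].

*Sufficiency.* Let $\mu$ be diffuse. Split $|\mu|$ into countably many pieces, each compactly supported in a chart. By (P1) and (17), $|\mu|$ is a norm limit of positive measures $\nu_n$ with $R_1\nu_n\in L^q$. These are good, so $|\mu|$ is good. By Theorem 2, (3) holds and $\mu$ is an initial datum.

*Necessity.* Suppose (3) holds. Test (2) against $\eta/\tau$, with $\eta\in\mathcal C$, and let $\tau\downarrow0$:
$$\int\eta\,d|\mu|=\int f\eta+\int\psi\,A\eta.$$
So $|\mu|(K)=0$ provided there are $\eta_j\in\mathcal C$ such that $0\le\eta_j\le1$, $\eta_j=1$ on $K$, $\eta_j\to0$ in $L^p$, and $A\eta_j$ is bounded in $L^p$. Indeed, $A\eta_j$ then tends to $0$ weakly in $L^p$, because $A$ is closed.

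If $K$ is a tip, take $\eta_j=\chi(j\varrho)$ for a fixed cutoff $\chi$. The moment inequality gives
$$\|A\eta_j\|_p\le C\|\eta_j\|_p^{1-\sigma}\|\Delta\eta_j\|_p^\sigma\le Cj^{2\sigma-N/p}\le C.$$

If $K$ is a compact set of zero capacity in a chart, multiply the functions in (P2) by a cutoff $\chi$ that is supported in the chart and equals $1$ on $K$. Multiplication by $\chi$ is bounded from $L^p(\mathbb R^N)$ to $L^p(X)$, and from $H^{2,p}(\mathbb R^N)$ to the $L^p$-domain of $\Delta$. The operator $1-\Delta$ has bounded imaginary powers on $L^p$ [Co]. By complex interpolation, multiplication by $\chi$ is therefore bounded from $H^{2\sigma,p}(\mathbb R^N)$ to the $L^p$-domain of $A$. This gives the required functions, so $\mu$ is diffuse.

**Proof of (e).** The measures $\mu_n$ are bounded in norm. Fix $t>0$. By (7), (11) and (C), $A\Phi(u_n(t))$ is bounded in $\mathcal M$. Hence
$$\|\Phi(u_n(t))-P_\tau\Phi(u_n(t))\|_1\le C_t\,\tau.$$
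Since $P_\tau$ is compact and $\Phi(u_n(t))$ is bounded in $L^1$, this sequence is precompact in $L^1$. So $u_n(t)$ is precompact in measure.

The sequence $u_n(t)$ is also equi-integrable. For $m>1$ this follows from Lemma 5. For $m_c<m<1$, comparison, (9) and (15) give
$$(1-m)\,t\,|u_n(t)|^m\le R_1|\mu_n|+t\,\big\|P_1|\mu_n|\big\|_\infty^m.$$
By (18), the right side is bounded in $L^p$ for some $p>1/m$.

By (7) and the Arzelà–Ascoli theorem, every subsequence of $(u_n)$ has a further subsequence that converges in $C_{\rm loc}((0,\infty);L^1)$ to an orbit. By (10) and (C) we can pass to the limit in (11), so this orbit has datum $\mu$. By uniqueness it equals $u$. ∎

### Proof of Corollary 3

On $\mathbb R^N$, (H1)–(H3) hold with $d=N/\sigma$.

(i) Existence follows from Theorem 2 and Lemma 5. Let $u$ be any solution in the stated class. After a change on a null set of times, it is weakly continuous in $L^2$ on $(0,\infty)$. Since $C_c^\infty$ is a core for $A$ in $L^2$, we have
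$$u(t)+A\int_s^t\Phi(u)=u(s)\qquad(0<s<t)$$
in the sense of (2). Lemma 7 with $f=g=u(s)$ gives $u(t)=S_{t-s}u(s)$. So $u$ is an orbit with datum $\mu$, and Theorem 2 applies.

(ii) Repeat the proof of Theorem 1(b), without tips or charts. When $m\le m_c$, the kernel of $R_1$ is integrable and satisfies (17). Its part in $|x|\le1$ is dominated by the Bessel kernel, and the remainder lies in $L^1\cap L^\infty$. So the measures given by (P1) again satisfy $R_1\nu\in L^q$. ∎
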